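\documentclass[aps,pra,10pt,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\cn}{\mathcal N}
\newcommand{\one}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Quantum reference frames for continuous symmetries: a catalytic reconstruction of the perspective-neutral framework and its optimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For finite symmetry groups, the reduction maps of the perspective-neutral framework have recently been derived from completely covariant operations assisted by a catalyst. We extend this reconstruction to Lie groups and determine its cost. Every instrument quantum reference frame for a compact Lie group arises, to any accuracy, from a finite-dimensional catalyst, and a good catalyst is forced to approach an ideal frame. At error $\eps$, the least asymmetry of a catalyst is $\frac Q4\log\frac1\eps+O(1)$. The integer $Q$ is the dimension of the frame's orbit plus the number of independent charges whose expectation values the frame changes. The least Hilbert space dimension is $\eps^{-Q/4}$ up to a polylogarithmic factor. The asymmetry law holds for every quantum channel with finite-dimensional input and finite charge variance, and it extends to non-compact groups. The group-controlled operation that is natural for finite groups can need twice the optimal asymmetry. For isometries we also find the cost under ordinary covariance, which is lower by $0$, $\frac14$ or $\frac12$ times $\log\frac1\eps$.
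\end{abstract}

\maketitle

\section{Introduction}

A description relative to a quantum reference frame (QRF) breaks a symmetry that the physical states respect. Ludescher, Mekonnen, Galley and M\"uller~\cite{LMGM} have proposed an operational account of how this happens in the perspective-neutral (PN) framework~\cite{PN}. Only \emph{completely covariant} operations are allowed, and the asymmetry is supplied by a catalyst that must be returned. This leads them to a general notion of QRF: a covariant family of isometries from the physical to the kinematical Hilbert space, or equivalently a covariant instrument of Kraus rank one.

Their derivation is for finite groups and uses an ideal frame as the catalyst. For rotations or translations there is no normalizable ideal frame, and Ref.~\cite{LMGM} anticipates an approximate version without constructing one. Does the reconstruction survive for continuous symmetries? Is the ideal catalyst an assumption or a consequence? And \emph{how large a catalyst does a given perspective require?}

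We answer these questions below. The reconstruction survives, the catalyst has to become ideal as the error $\eps$ tends to zero, and its least asymmetry is
\begin{equation}
\frac Q4\log\frac1\eps+O(1),\qquad Q=\dim(\cg/K)+\operatorname{rank}\mu .
\label{eq:law}
\end{equation}
Here $K$ is the stabilizer of the frame, and $\mu$ records how the frame changes the expectation values of the charges. A direction in which the frame shifts the mean charge is therefore twice as costly as one in which it only creates fluctuations.\\

\textbf{Relation to previous work.} Chataignier and Smith~\cite{CS} have extended reduction maps and unitary frame changes to interacting frames for unimodular groups. Their construction rests on gauge fixing, whereas our subject is the operational derivation. Completely covariant operations are also known as strongly symmetric operations. Kusuki, Pal and Tajima~\cite{KPT} have built a resource theory on them and characterized i.i.d.\ state conversion for compact Lie groups. We study a single use of a channel with a catalyst.

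Exact pure catalysts are known to be powerful for finite groups and useless for connected ones~\cite{MS,LWW}, and part (iii) of Theorem~\ref{ThmRec} is a variant of these results. For approximate catalysis, \AA berg~\cite{Aberg} gave a construction for $\mathrm U(1)$, and van Luijk, Werner and Wilming~\cite{LWW} showed that a frame which implements a unitary accurately need degrade only a little. Quantitative Wigner--Araki--Yanase theorems constrain the Fisher information, the charges or the orbit overlaps of such a frame~\cite{TSS,ML,HT}. Our inequality~\eqref{eq:ortho} is of this type.

The closest size estimates come from quantum programming. Yang, Renner and Chiribella~\cite{YRC} found the leading-order program size for the set of all unitaries, and Yoshida, Miyazaki and Murao~\cite{YMM} gave an upper bound for the set of all isometries. To our knowledge, the optimal catalyst for a given isometry or channel under a given Lie group has not been determined before. Equation~\eqref{eq:law} determines it up to an additive constant.

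Our proofs use several known ideas. The sine profile on Young diagrams and the recycling of a program in a lower bound are from Ref.~\cite{YRC}, and Ref.~\cite{YMM} stores isometries in related states. Superpositions of different numbers of copies go back to Leung, Toner and Watrous~\cite{LTW}. Our shift operator generalizes \AA berg's and resembles the Clebsch--Gordan oracles of Ref.~\cite{GY}. The two kinds of directions parallel Heisenberg and standard scaling in metrology~\cite{ZJ}, and our metric is a matrix version of the nonisotropic metric on the complex sphere~\cite{Rudin}.\\

\textbf{Outline.} Subsection~\ref{SubsecOp} sets up the scenario and states the main theorems, and Subsection~\ref{SubsecMath} proves them. Section~\ref{SecPrev} compares them with the finite-group construction and with ordinary covariance. Section~\ref{SecEx} gives examples, and Section~\ref{SecOut} concludes. Two auxiliary lemmas are proved in the appendices.\\

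\textbf{Notation.} $\cg$ is a second countable Lie group, possibly finite, with Lie algebra $\mathfrak g$ and left Haar measure $\vol$. A system $X$ has a separable Hilbert space $\ch_X$ with a strongly continuous unitary representation $U^X$. Its charges are defined by $U^X_{\exp\xi}=e^{-iJ^X_\xi}$. A system is \emph{external} if its representation is trivial. We write $\|\cdot\|$ for the operator norm and $\operatorname{Re}B=(B+B^\dagger)/2$. For a vector $\tau$, the symbol $W\otimes\tau$ denotes the map $\psi\mapsto W\psi\otimes\tau$. Logarithms are natural. The letter $c$ denotes positive constants that may change from line to line but never depend on the error or the catalyst, and $\asymp$ means equality up to such factors.

\section{Reconstruction for Lie groups}

\subsection{Operational scenario and main results}
\label{SubsecOp}

Fix a continuous one-dimensional unitary representation $\chi$ of $\cg$. By Lemma~2 of Ref.~\cite{LMGM}, complete covariance is a condition on Kraus operators, and we take that condition as our definition.

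\begin{definition}
A completely positive, trace-non-increasing map is \emph{completely covariant} with character $\chi$ if it has Kraus operators with $A_jU_g^{\rm in}=\chi(g)U_g^{\rm out}A_j$ for all $g\in\cg$.
\end{definition}

Any missing trace counts as failure. One can always restore it with the Kraus operator $(\one-\sum_jA_j^\dagger A_j)^{1/2}$, directed into an additional output sector that carries $\bar\chi U^{\rm in}$. The character is part of the specification of a QRF. We absorb it into the output representation, so that the $A_j$ are intertwiners.

We relax the catalytic postulate of Ref.~\cite{LMGM} as follows.

\begin{tcolorbox}[colback=gray!10,colframe=black]
\textbf{Postulate.} A redescription is admissible if completely covariant operations can implement it to arbitrary accuracy while returning a pure catalyst to the same accuracy. The representation and the state of the catalyst may be chosen freely.
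\end{tcolorbox}

It is convenient to allow any channel $\Lambda:X\to Y$ with $d:=\dim\ch_X<\infty$ as the target. Let $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$.

\begin{definition}
\label{DefImpl}
A unit vector $\tau\in\ch_C$ \emph{implements $\Lambda$ with error $\eps$} if there is a completely covariant $T:XC\to YC$ such that
\[
F\Big((T\otimes{\rm id}_R)(\Psi\otimes|\tau\rangle\langle\tau|),\ (\Lambda\otimes{\rm id}_R)(\Psi)\otimes|\tau\rangle\langle\tau|\Big)\ge1-\eps
\]
for all pure states $\Psi$ on $XR$, where $R$ is an external system of dimension $d$.
\end{definition}

To measure the size of a catalyst, fix a compact neighbourhood $\cn$ of the identity, with $\cn=\cg$ if $\cg$ is compact. Put $\tau_g:=U^C_g\tau$ and
\[
\rho_\tau:=\frac1{\vol\cn}\int_\cn|\tau_g\rangle\langle\tau_g|\,dg,\qquad \mathsf S(\tau):=-\Tr\rho_\tau\log\rho_\tau .
\]
For compact groups, $\mathsf S(\tau)$ is the usual relative entropy of asymmetry~\cite{VAWJ}. In general, it is the Holevo information that $\tau$ carries about orientations in $\cn$. Let $\mathsf S_\Lambda(\eps)$ and $\mathsf D_\Lambda(\eps)$ be the infima of $\mathsf S(\tau)$ and $\dim\ch_C$ over all catalysts that implement $\Lambda$ with error $\eps$.

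Let $W:\ch_X\to\ch_Y\otimes\ch_E$ be a Stinespring isometry of $\Lambda$ with $E$ external, and set
\[
W_g:=(U^Y_g\otimes\one_E)\,W\,{U^X_g}^\dagger .
\]
We call $\Lambda$ \emph{regular} if $g\mapsto W_g$ is continuously differentiable. This expresses that the output charges have finite variance, and it is automatic if $\ch_Y$ is finite-dimensional.

\begin{definition}
The \emph{stabilizer} of $\Lambda$ is the closed subgroup $K:=\{g\,|\,W_g=W\}$. For regular $\Lambda$, the \emph{charge defect} is the real-linear map
\[
\mu:\ \xi\mapsto\Lambda^\dagger(J^Y_\xi)-J^X_\xi
\]
from $\mathfrak g$ to the Hermitian operators on $\ch_X$. We write $s:=\dim\cg/K$, $q:=\operatorname{rank}\mu$ and $Q:=s+q$.
\end{definition}

None of these objects depends on the choice of $W$.

In the PN framework, $\ch_X$ is a space of physical states on which $\cg$ acts trivially, and the target is an isometry $M:\ch_X\to\ch_{\rm kin}$. After absorbing $\chi$, we have $W_g=M_g:=\chi(g)U_g^{\rm kin}M$. This depends only on $x=gK$, and
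\begin{equation}
M_{gx}=\chi(g)U^{\rm kin}_gM_x .
\label{eq:qrf}
\end{equation}
For compact $\cg$, finite-dimensional $\ch_{\rm kin}$ and $\ch_X=\ch_{\rm phys}$, families of isometries obeying~\eqref{eq:qrf} are the QRFs of Definition~10 in Ref.~\cite{LMGM}, whose character is our $\bar\chi$. A QRF with a larger outcome space factors through $\cg/K$.

\begin{theorem}[Reconstruction]
\label{ThmRec}
Let $M:\ch_X\to\ch_{\rm kin}$ be an isometry as above.
\begin{itemize}
\item[(i)] Suppose that $\tau$ implements $M$ with error $\eps$, and put $\delta=\sqrt{2\eps}$. Then a single intertwining contraction $V$ satisfies, for all $g,h\in\cg$,
\begin{align}
\|V(\one\otimes\tau_g)-M_g\otimes\tau_g\|&\le\delta,\label{eq:phases}\\
|\langle\tau_g|\tau_h\rangle|\ \|\one-M_g^\dagger M_h\|&\le2\delta .\label{eq:ortho}
\end{align}
\item[(ii)] Every regular $M$ is admissible. If $\cg$ is compact and $\ch_{\rm kin}$ is finite-dimensional, then every QRF is admissible, and finite-dimensional catalysts suffice.
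\item[(iii)] Error zero is possible if and only if $K$ is open. Every exact catalyst is ideal on $\cg/K$, meaning that $\tau_g\perp\tau_h$ whenever $gK\ne hK$.
\end{itemize}
\end{theorem}

Inequality~\eqref{eq:phases} compares vectors, so it recovers the transformation law~\eqref{eq:qrf} together with its phases. Inequality~\eqref{eq:ortho} shows that ideality of the catalyst is a consequence of the postulate. Part (ii) follows from our main result.

\begin{theorem}[Optimal cost]
\label{ThmCost}
For every Lie group $\cg$ and every regular channel $\Lambda$,
\begin{equation}
\mathsf S_\Lambda(\eps)=\frac Q4\log\frac1\eps+O(1)\qquad(\eps\to0).
\label{eq:S}
\end{equation}
If $\cg$ is compact and $\ch_Y$ is finite-dimensional, then for all sufficiently small $\eps>0$ we also have
\begin{equation}
c^{-1}\eps^{-Q/4}\le\mathsf D_\Lambda(\eps)\le c\,\eps^{-Q/4}\Big(\log\frac1\eps\Big)^{s}.
\label{eq:D}
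\end{equation}
\end{theorem}

\subsection{Mathematical construction and proofs}
\label{SubsecMath}

We first reduce everything to the isometry $W$. The following lemma is proved in Appendix~\ref{AppA}.

\begin{lemma}
\label{LemNormal}
The catalyst $\tau$ implements $\Lambda$ with error $\eps$ if and only if there is an intertwining contraction $V:\ch_X\otimes\ch_C\to\ch_Y\otimes\ch_E\otimes\ch_C$ with
\begin{equation}
\operatorname{Re}\big[(W\otimes\tau)^\dagger V(\one\otimes\tau)\big]\ge(1-\eps)\one .
\label{eq:normal}
\end{equation}
In that case, with $\delta=\sqrt{2\eps}$ and for all $g\in\cg$,
\begin{equation}
\|V(\one\otimes\tau_g)-W_g\otimes\tau_g\|\le\delta,\qquad
\|V^\dagger(W_g\otimes\tau_g)-\one\otimes\tau_g\|\le\delta .
\label{eq:two}
\end{equation}
\end{lemma}

From now on we write $Y$ for $YE$. Define
\[
\Delta(g,h):=\|\one-W_g^\dagger W_h\|,\qquad\Delta(g):=\Delta(e,g).
\]
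Since $(W_g-W_h)^\dagger(W_g-W_h)=2\operatorname{Re}(\one-W_g^\dagger W_h)$, we have
\begin{equation}
\|W_g-W_h\|^2\le2\Delta(g,h).
\label{eq:norm}
\end{equation}
Hence $\Delta(g,h)=0$ exactly when $gK=hK$. Moreover, $W_g^\dagger W_h=U_g^XW^\dagger W_{g^{-1}h}{U_g^X}^\dagger$, and so $\Delta(g,h)=\Delta(g^{-1}h)$.

\begin{proof}[Proof of Theorem~\ref{ThmRec}, parts (i) and (iii)]
Inequality~\eqref{eq:phases} is part of~\eqref{eq:two}. Let $B=(W_g\otimes\tau_g)^\dagger V(\one\otimes\tau_h)$. The two estimates in~\eqref{eq:two} show that $B$ is within $\delta$ of $\langle\tau_g|\tau_h\rangle W_g^\dagger W_h$ and also within $\delta$ of $\langle\tau_g|\tau_h\rangle\one$. This gives~\eqref{eq:ortho}.

For $\eps=0$, it follows that $\tau_g\perp\tau_h$ whenever $gK\neq hK$. The function $\langle\tau|\tau_g\rangle$ is nonzero near $e$, so $K$ is open. Conversely, if $K$ is open, take $\ch_C=\ell^2(\cg/K)$, $\tau=|eK\rangle$ and $V=\sum_xM_x\otimes|x\rangle\langle x|$.
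\end{proof}

The integer $Q$ is the dimension of $\cg/K$ in the metric $\sqrt\Delta$. The next lemma, proved in Appendix~\ref{AppB}, makes this precise. Let $\mathfrak k$ be the Lie algebra of $K$. Since $\mu$ vanishes on $\mathfrak k$, we can choose a decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p_1\oplus\mathfrak p_2$ with $\ker\mu=\mathfrak k\oplus\mathfrak p_2$. Then $\dim\mathfrak p_1=q$ and $\dim\mathfrak p_2=s-q$.

\begin{lemma}
\label{LemGeo}
Let $W$ be regular.
\begin{itemize}
\item[(a)] For small $\xi=\xi_1+\xi_2\in\mathfrak p_1\oplus\mathfrak p_2$, we have $\Delta(\exp\xi)\asymp|\xi_1|+|\xi|^2$.
\item[(b)] For every compact neighbourhood $\cn'$ of $e$, we have $\vol\{g\in\cn'\,|\,\Delta(g)\le t\}\asymp t^{Q/2}$ for $0<t\le1$. The upper bound holds for all $t>0$.
\item[(c)] For $0<t\le1$, the set $\cn$ is covered by at most $c\,t^{-Q/2}$ balls $\{g\,|\,\Delta(g_j,g)\le t\}$.
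\end{itemize}
\end{lemma}

\textbf{Construction of the catalyst.} The following catalyst depends polynomially on $W$. Its error is of order $n^{-2}$, while its degree is only of order $n$.

\begin{lemma}
\label{LemShift}
Let $n\ge1$ and $m:=nd(d+1)/2$. There are a representation $\ch_C$ of $\cg$, an intertwining contraction $V:\ch_X\otimes\ch_C\to\ch_Y\otimes\ch_C$, and a polynomial map $B\mapsto\tau(B)\in\ch_C$ on the linear maps $B:\ch_X\to\ch_Y$, with the following properties.
\begin{itemize}
\item[(a)] $U^C_g\tau(B)=\tau(U^Y_gB\,{U^X_g}^\dagger)$ and $\|\tau(B)\|\le\max(1,\|B\|)^m$.
\item[(b)] For isometries $W,W'$, we have $|1-\langle\tau(W)|\tau(W')\rangle|\le m\|\one-W^\dagger W'\|$. In particular, $\tau(W)$ is a unit vector.
\item[(c)] For every isometry $W$,
\[
(W\otimes\tau(W))^\dagger\,V\,(\one\otimes\tau(W))=\cos\frac{\pi}{n+1}\ \one .
\]
\end{itemize}
\end{lemma}

\begin{proof}
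We use standard facts about Schur functors~\cite{FH}. For a partition $\lambda$ with at most $d$ rows, let $X_\lambda\subset\ch_X^{\otimes|\lambda|}$ and $Y_\lambda\subset\ch_Y^{\otimes|\lambda|}$ be the ranges of a fixed minimal orthogonal projection of type $\lambda$ in the group algebra of the symmetric group. The $X_\lambda$ are pairwise inequivalent irreducible representations of $\mathrm U(\ch_X)$, of dimension $d_\lambda$. The map $B^{\otimes|\lambda|}$ restricts to $B_\lambda:X_\lambda\to Y_\lambda$, and $B\mapsto B_\lambda$ respects products and adjoints.

Write $\lambda\to\nu$ if $\nu$ arises from $\lambda$ by adding one box. The Pieri rule provides isometries $\iota^X_{\nu\lambda}:X_\nu\to\ch_X\otimes X_\lambda$ and $\iota^Y_{\nu\lambda}:Y_\nu\to\ch_Y\otimes Y_\lambda$. For fixed $\lambda$ and different $\nu$, their ranges are orthogonal. They are given by the same elements of the group algebra for every underlying space. Hence
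\begin{equation}
(B\otimes B_\lambda)\,\iota^X_{\nu\lambda}=\iota^Y_{\nu\lambda}B_\nu ,
\label{eq:nat}
\end{equation}
and likewise for maps from $\ch_X$ or $\ch_Y$ to itself.

Consider the partitions with $\lambda_i=(d-i)n+k_i$, where $1\le k_i\le n$. All sums below run over this set, on which $|\lambda|\le m$. Put
\[
a_\lambda:=\prod_{i=1}^d\sqrt{\frac2{n+1}}\,\sin\frac{\pi k_i}{n+1}.
\]
The sine vector is a normalized eigenvector of the adjacency matrix of the path on $n$ vertices, with eigenvalue $2\cos\frac\pi{n+1}$. Therefore
\begin{equation}
\sum_\lambda a_\lambda^2=1,\qquad\frac1d\sum_{\lambda\to\nu}a_\lambda a_\nu=\cos\frac\pi{n+1}.
\label{eq:sine}
\end{equation}
Define
\[
\ch_C:=\bigoplus_\lambda{\rm Hom}(X_\lambda,Y_\lambda)=\bigoplus_\lambda Y_\lambda\otimes\overline{X_\lambda},\qquad
\tau(B):=\bigoplus_\lambda\frac{a_\lambda}{\sqrt{d_\lambda}}\,B_\lambda ,
\]
with the Hilbert--Schmidt inner product and the action $T_\lambda\mapsto(U^Y_g)_\lambda T_\lambda(U^X_g)_\lambda^\dagger$. Part (a) is immediate. For (b), let $Z=W^\dagger W'$. Then $\langle\tau(W)|\tau(W')\rangle=\sum_\lambda a_\lambda^2\Tr Z_\lambda/d_\lambda$. Since $Z$ is a contraction, $\|\one-Z_\lambda\|\le\|\one-Z^{\otimes|\lambda|}\|\le m\|\one-Z\|$.

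Next, define $\beta_{\nu\lambda}:\ch_X\otimes\overline{X_\nu}\to\overline{X_\lambda}$ by
\[
\beta_{\nu\lambda}(\psi\otimes\bar x):=\sqrt{d_\lambda/d_\nu}\ \overline{(\langle\psi|\otimes\one)\,\iota^X_{\nu\lambda}x}.
\]
This is a $\mathrm U(\ch_X)$-intertwiner with squared Hilbert--Schmidt norm $d_\lambda$. By Schur's lemma, $\beta_{\nu\lambda}\beta_{\nu\lambda'}^\dagger=\delta_{\lambda\lambda'}\one$, and thus $\sum_\lambda\beta_{\nu\lambda}^\dagger\beta_{\nu\lambda}\le\one$. Set
\[
V:=\sum_{\lambda\to\nu}\iota^Y_{\nu\lambda}\otimes\beta_{\nu\lambda},
\]
where each term maps the summand $\nu$ to the summand $\lambda$. Both factors are intertwiners, so $V$ is one too. By the orthogonality of the ranges of the $\iota^Y_{\nu\lambda}$, we have $V^\dagger V=\bigoplus_\nu\one\otimes\sum_\lambda\beta_{\nu\lambda}^\dagger\beta_{\nu\lambda}\le\one$.

In operator notation, the $\lambda$-component of $V(\psi\otimes W_\nu)$ is
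\[
\sqrt{d_\lambda/d_\nu}\ \iota^Y_{\nu\lambda}W_\nu\,{\iota^X_{\nu\lambda}}^\dagger(|\psi\rangle\otimes\one)
=\sqrt{d_\lambda/d_\nu}\ (W\otimes W_\lambda)\,P_{\nu\lambda}\,(|\psi\rangle\otimes\one),
\]
where $P_{\nu\lambda}=\iota^X_{\nu\lambda}{\iota^X_{\nu\lambda}}^\dagger$ and we have used~\eqref{eq:nat}. Schur's lemma gives $\Tr_{X_\lambda}P_{\nu\lambda}=(d_\nu/d)\one$. As $W$ and $W_\lambda$ are isometries, we obtain for all $\varphi,\psi\in\ch_X$
\[
\langle W\varphi\otimes\tau(W)|V|\psi\otimes\tau(W)\rangle
=\sum_{\lambda\to\nu}\frac{a_\lambda a_\nu}{\sqrt{d_\lambda d_\nu}}\sqrt{\frac{d_\lambda}{d_\nu}}\ \frac{d_\nu}{d}\,\langle\varphi|\psi\rangle
=\frac1d\sum_{\lambda\to\nu}a_\lambda a_\nu\,\langle\varphi|\psi\rangle .
\]
Together with~\eqref{eq:sine}, this proves (c).
\end{proof}

The space $\ch_C$ is much larger than necessary. The orbit of $\tau(W)$ under $\cg$ occupies only a small part of it, as we now show. Let $p_1\ge p_2\ge\dots$ be the eigenvalues of $\rho_\tau$, padded with zeros. We will use that $\sum_{i>r}p_i\le\Tr\rho_\tau(\one-P)$ for every projector $P$ of rank at most $r$.

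\begin{proof}[Proof of the upper bounds in Theorem~\ref{ThmCost}]
Take $n=\lceil\pi/\sqrt\eps\,\rceil$ and $\tau=\tau(W)$. By Lemmas~\ref{LemNormal} and~\ref{LemShift}(c), this catalyst has error at most $\eps/2$.

\emph{Asymmetry.} For each $k\ge0$, cover $\cn$ by at most $N_k:=\lceil c(2^kn)^{Q/2}\rceil$ balls of radius $2^{-k}/n$, using Lemma~\ref{LemGeo}(c). If $g$ lies in the ball with centre $g_j$, then Lemma~\ref{LemShift}(b) gives
\[
1-|\langle\tau_{g_j}|\tau_g\rangle|^2\le2m\,2^{-k}/n=d(d+1)2^{-k}.
\]
Projecting onto the span of the $\tau_{g_j}$ yields $\sum_{i>N_k}p_i\le d(d+1)2^{-k}$. Hence the block of indices $N_{k-1}<i\le N_k$, with $N_{-1}:=0$, has weight $w_k\le c\,2^{-k}$. Apply Gibbs' inequality with the subnormalized distribution that equals $2^{-k-1}/N_k$ on the $k$-th block. It gives
\[
\mathsf S(\tau)\le\sum_kw_k\big[(k+1)\log2+\log N_k\big]\le\frac Q2\log n+c\le\frac Q4\log\frac1\eps+c .
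\]

\emph{Dimension.} Now let $\cg$ be compact and all spaces finite-dimensional. Cover $\cg$ by $N\le c\,n^{Q/2}$ balls of radius $1/n$. By compactness and Lemma~\ref{LemGeo}(a), for large $n$ every $g$ in the $j$-th ball lies in $g_j\exp(\xi)K$ for some $\xi\in\mathfrak p_1\oplus\mathfrak p_2$ with $|\xi_1|+|\xi|^2\le c/n$. Thus
\[
\tau_g=U^C_{g_j}\tau(W(1)),\qquad W(z):=e^{-izJ^Y_\xi}\,W\,e^{izJ^X_\xi}\quad(z\in\mathbb C).
\]
For $|z|=2$, expansion to first order gives
\[
W(z)^\dagger W(z)=\one+2\operatorname{Re}\big(-iz\,\mu(\xi_1)\big)+O(|\xi|^2)=\one+O(1/n).
\]
By Lemma~\ref{LemShift}(a), $\|\tau(W(z))\|\le(1+c/n)^m\le c$ on this circle.

The function $z\mapsto\tau(W(z))$ is entire. By Cauchy's estimates, its Taylor polynomial of degree $l-1$ approximates $\tau(W(1))$ to within $c\,2^{-l}$. The coefficient of $z^k$ is a homogeneous polynomial of degree $k$ in the $s$ coordinates of $\xi$, and there are at most $l^s$ monomials of degree less than $l$. So all $\tau_g$ lie within $c\,2^{-l}$ of one subspace of dimension at most $r:=Nl^s$. Consequently, $\sum_{i>r}p_i\le c\,4^{-l}$.

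Let $\Pi$ be the spectral projector of $\rho_\tau$ for the eigenvalues strictly greater than $p_{2r}$. It has rank less than $2r$, and it commutes with $U^C$ because $\rho_\tau$ does. Therefore
\[
\|(\one-\Pi)\tau\|^2=\Tr\rho_\tau(\one-\Pi)\le r\,p_{2r}+\sum_{i>r}p_i\le2\sum_{i>r}p_i\le c\,4^{-l}.
\]
Replace $\ch_C$ by the range of $\Pi$, the vector $\tau$ by $\Pi\tau/\|\Pi\tau\|$, and $V$ by its compression. This changes the left-hand side of~\eqref{eq:normal} by at most $c\,2^{-l}$ in norm, which is below $\eps/2$ for some $l=O(\log\frac1\eps)$. The new catalyst has error at most $\eps$ and dimension less than $2Nl^s$.
\end{proof}

\textbf{Optimality.} A catalyst with error $\eps$ can be reused about $\eps^{-1/2}$ times. We superpose different numbers of uses to extract a state that resolves orientations down to $\Delta\approx\sqrt\eps$.

\begin{lemma}
\label{LemLower}
Let $W$ be an isometry, not necessarily regular, and let $Q\ge0$. Suppose that
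\[
\vol\{g\in\cn^{-1}\cn\,|\,\Delta(g)\le t\}\le c_0\,t^{Q/2}\qquad\text{for all }t>0 .
\]
Then every catalyst that implements $W$ with error $\eps>0$ satisfies $\mathsf S(\tau)\ge\frac Q4\log\frac1\eps-c$, where $c$ depends only on $d$, $Q$, $c_0$ and $\vol\cn$.
\end{lemma}

\begin{proof}
We may assume $\delta=\sqrt{2\eps}\le1$. Choose unit vectors $\psi_1,\dots,\psi_{d^2}\in\ch_X$ whose projectors span all operators on $\ch_X$. Then there is $\kappa>0$ with $\max_i|\langle\psi_i|B|\psi_i\rangle|\ge\kappa\|B\|$ for all $B$.

Fix an integer $n\ge1$. Let $V_{i,k}:\ch_C\to\ch_Y^{\otimes k}\otimes\ch_C$ be the contraction that applies $V$ successively to $k$ copies of $\psi_i$, each time with the same catalyst. Telescoping~\eqref{eq:two} gives $\|V_{i,k}\tau_g-(W_g\psi_i)^{\otimes k}\otimes\tau_g\|\le k\delta$. Hence the contraction $n^{-1/2}\bigoplus_{k=0}^{n-1}V_{i,k}$ maps $\tau_g$ to within $n\delta$ of $\Phi_{i,g}\otimes\tau_g$, where
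\[
\Phi_{i,g}:=n^{-1/2}\bigoplus_{k=0}^{n-1}(W_g\psi_i)^{\otimes k}.
\]
Fix an integer $b>Q/4$ and run this procedure $b$ times for each $i$. The result is a contraction $\mathcal V$, independent of $g$, with
\begin{equation}
\|\mathcal V\tau_g-\Phi_g\otimes\tau_g\|\le\eta:=b\,d^2n\delta,\qquad\Phi_g:=\bigotimes_i\Phi_{i,g}^{\otimes b}.
\label{eq:reuse}
\end{equation}

Put $z_i=\langle\psi_i|W_g^\dagger W_h|\psi_i\rangle$. Then $\langle\Phi_{i,g}|\Phi_{i,h}\rangle=\frac1n\sum_{k<n}z_i^k$, which has modulus at most $\min\{1,2/(n|1-z_i|)\}$. For at least one $i$ we have $|1-z_i|\ge\kappa\Delta(g,h)$, and so
\[
|\langle\Phi_g|\Phi_h\rangle|\le\min\Big\{1,\frac2{\kappa n\Delta(g^{-1}h)}\Big\}^{b}.
\]
Let $\sigma$ be the average over $g\in\cn$ of the pure states $\Phi_g\otimes\tau_g$. Splitting the range of $\Delta$ at the points $2^j/n$, we find
\[
\Tr\sigma^2\le\frac1{\vol\cn}\int_{\cn^{-1}\cn}\min\Big\{1,\frac2{\kappa n\Delta(g)}\Big\}^{2b}dg
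\le c\sum_{j\ge0}2^{-2bj}\Big(\frac{2^j}n\Big)^{Q/2}\le c\,n^{-Q/2}.
\]

Let $\Pi$ be a projector of rank at most $r$ on $\ch_C$, and let $\Pi'$ project onto the range of $\mathcal V\Pi$. Put $x=\Tr\rho_\tau\Pi$ and $y=\Tr\sigma\Pi'$. The Cauchy--Schwarz inequality gives $y\le\sqrt{r\Tr\sigma^2}$. From~\eqref{eq:reuse},
\[
\|(\one-\Pi')(\Phi_g\otimes\tau_g)\|\le\eta+\|(\one-\Pi)\tau_g\| .
\]
Taking $L^2$ averages over $\cn$ yields $\sqrt{1-y}\le\eta+\sqrt{1-x}$. Thus $\sqrt{1-x}\ge1-y-\eta$, which implies $x\le2(y+\eta)$. Maximizing over $\Pi$, we obtain for all $n,r\geq1$
\begin{equation}
\sum_{i\le r}p_i\le c\,\big(n\delta+\sqrt r\,n^{-Q/4}\big).
\label{eq:tradeoff}
\end{equation}

Let $w=r\delta^{Q/2}$ and $\gamma=2/(Q+4)$. If $w\le1$, then $\delta\le w^\gamma\le1$, and we choose $n=\lceil w^\gamma/\delta\rceil$. The two terms in the bracket of~\eqref{eq:tradeoff} are then at most $2w^\gamma$ and $w^{1/2-\gamma Q/4}=w^\gamma$. Hence
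\[
\sum_{i\le r}p_i\le c\,(r\delta^{Q/2})^\gamma ,
\]
and this holds trivially for $w>1$. Let $I$ be a random index with distribution $(p_i)$. Since $p_i\le1/i$,
\[
\mathsf S(\tau)\ge\mathbb E\log I\ge\frac Q2\log\frac1\delta-\int_0^\infty\Pr\big[I\delta^{Q/2}\le e^{-t}\big]\,dt\ge\frac Q2\log\frac1\delta-\frac c\gamma .
\]
Inserting $\delta=\sqrt{2\eps}$ proves the claim.
\end{proof}

Lemma~\ref{LemGeo}(b) supplies the hypothesis of Lemma~\ref{LemLower}, so the lower bound in~\eqref{eq:S} follows. The lower bound in~\eqref{eq:D} follows from $\dim\ch_C\ge e^{\mathsf S(\tau)}$. This completes the proofs of Theorem~\ref{ThmCost} and of Theorem~\ref{ThmRec}(ii).

Changes of perspective need no further resources.

\begin{corollary}[QRF transformations]
\label{CorChange}
Let $M^{(1)},\dots,M^{(k)}$ be regular isometries from $\ch_X$ to $\ch_{\rm kin}$, with characters $\chi_i$, stabilizers $K_i$ and charge defects $\mu_i$. The cost of a common catalyst for all of them is given by Theorem~\ref{ThmCost} with $K=\bigcap_iK_i$ and $\mu=\bigoplus_i\mu_i$. For all $i,j$, such a catalyst admits a completely covariant operation with one Kraus operator, of character $\chi_j\bar\chi_i$, that maps $M^{(i)}_g\psi\otimes\tau_g$ to within $2\sqrt{2\eps}\,\|\psi\|$ of $M^{(j)}_g\psi\otimes\tau_g$ for all $g$ and $\psi$.
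\end{corollary}

\begin{proof}
Take direct sums and compressions in~\eqref{eq:normal}. This shows that $\tau$ implements every $M^{(i)}$ with error $\eps$ if and only if it implements $\bigoplus_iM^{(i)}$ with error $\eps$. If $V_i$ are the corresponding contractions, then $V_jV_i^\dagger$ has the stated property by~\eqref{eq:two}.
\end{proof}

\section{Relation to the previous reconstruction}
\label{SecPrev}

For finite groups we have $Q=0$, and Theorem~\ref{ThmRec}(iii) recovers the controlled isometry $\sum_gM_g\otimes|g\rangle\langle g|$ of Ref.~\cite{LMGM}, with $\cg$ replaced by $\cg/K$. Its direct analogue for a continuous group uses $\ch_C=L^2(\cg)$ and
\begin{equation}
V_0(\psi\otimes\tau)(x)=\tau(x)\,M_x\psi .
\label{eq:controlled}
\end{equation}
Example~\ref{ExSpin} below shows that $V_0$ can need twice the optimal asymmetry, however $\tau$ is chosen. The reason is that the infidelity of $V_0$ is quadratic in the angular width of $\tau$. Along directions with $\mu(\xi)=0$, the optimal operation achieves an infidelity that is quartic in that width.

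Ref.~\cite{LMGM} also shows that complete covariance fixes the phases of the $M_g$, whereas ordinary covariance does not. We can quantify this difference. Call an operation \emph{covariant} if it has an intertwining Stinespring dilation whose environment carries an arbitrary representation. Every channel that is covariant in the usual sense has such a dilation~\cite{Scutaru}. For a regular isometry $W$, define
\[
K_0:=\{g\,|\,W_g\in\mathrm U(1)\,W\},\qquad\mu_0:=\mu-\frac{\Tr\mu}d\,\one,\qquad Q_0:=\dim\cg/K_0+\operatorname{rank}\mu_0 .
\]

\begin{theorem}
\label{ThmWeak}
Let the target be a regular isometry $W$, and allow all covariant operations in Definition~\ref{DefImpl}. Then Theorem~\ref{ThmCost} holds with $Q_0$ and $\dim\cg/K_0$ in place of $Q$ and $s$. Moreover, $Q-Q_0\in\{0,1,2\}$.
\end{theorem}

\begin{proof}
Regard $w=W/\sqrt d$ as a unit vector in ${\rm Hom}(\ch_X,\ch_Y)$, and let $\bar w$ be its conjugate, which transforms in the conjugate representation. Put $Z=W^\dagger W_g$ and $z=\Tr Z/d$. The isometry $W\otimes\bar w$ is regular and has $\Delta_{W\otimes\bar w}(g)=\|\one-\bar zZ\|$. Its stabilizer is $K_0$ and its charge defect is $\mu_0$. Implementing it and discarding $\bar w$ is a covariant operation, which proves the upper bounds.

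Conversely, suppose that a covariant operation has error $\eps<1$. Apply the argument of Appendix~\ref{AppA} to its dilation $\tilde V$. As the target is an isometry, the contraction $\Gamma$ obtained there is a bra $\langle\zeta|$ on the environment, and normalizing $\zeta$ only improves the inequality. Thus $\tilde V$ satisfies~\eqref{eq:normal} for the isometry $W\otimes\zeta$.

Let $f=\langle\zeta|U_g\zeta\rangle$ and suppose that $\Delta_{W\otimes\zeta}(g)=\|\one-fZ\|\le t$. Then $|1-fz|\le t$, and hence $1-|z|^2\le2t$. The identity $\bar z-f=\bar z(1-fz)-f(1-|z|^2)$ gives $|\bar z-f|\le3t$, so $\Delta_{W\otimes\bar w}(g)\le4t$. By Lemma~\ref{LemGeo}(b) for $W\otimes\bar w$, the hypothesis of Lemma~\ref{LemLower} holds for $W\otimes\zeta$, with exponent $Q_0$ and a constant independent of $\zeta$. This proves the lower bounds.

Finally, $K$ is the kernel of a character of $K_0$, so $\dim K_0-\dim K\in\{0,1\}$. Removing the trace lowers the rank of $\mu$ by at most one.
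\end{proof}

\section{Examples}
\label{SecEx}

We take $\chi=1$ throughout.

\begin{example}[A periodic clock]
Let $\cg=\mathrm U(1)$. A clock has charges $0,\dots,r-1$ with $r\ge2$, and a system has charges $-k$ for $k$ in a nonempty set $\mathcal E\subset\{0,\dots,r-1\}$. The physical states are spanned by the vectors $|k,-k\rangle$. The Page--Wootters frame is
\[
M|k,-k\rangle=\Big(r^{-1/2}\sum_{j=0}^{r-1}|j\rangle\Big)\otimes|-k\rangle .
\]
Here $K$ is trivial, and the charge defect of the generator is diagonal with entries $\frac{r-1}2-k$. The cost is $\frac12\log\frac1\eps+O(1)$, except when $\mathcal E=\{\frac{r-1}2\}$. In that case it drops to $\frac14\log\frac1\eps+O(1)$.
\end{example}

\begin{example}[Two spins]
\label{ExSpin}
Let $\cg=\mathrm{SU}(2)$ act on two spin-$1/2$ particles, so that $\ch_{\rm phys}$ is spanned by the singlet $\psi$. Conditioning on the first spin pointing up gives $M\psi=|\!\uparrow\downarrow\rangle$. Then $K=\mathrm U(1)$ and $\mu=0$, so $Q=Q_0=2$. The optimal cost is $\frac12\log\frac1\eps+O(1)$.

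Compare this with the controlled isometry~\eqref{eq:controlled}. Put $u(x)=1-\langle M\psi|M_x\psi\rangle=1-|x_{11}|^2$, which is uniformly distributed on $[0,1]$ under the normalized Haar measure. Error $\eps$ requires $\int|\tau|^2u\,dx\le\eps$. Apply Holevo's bound to the measurement of $x$, and then the Gibbs variational inequality:
\[
\mathsf S(\tau)\ge\int|\tau|^2\log|\tau|^2\,dx\ge-\frac1\eps\int|\tau|^2u\,dx-\log\int_0^1e^{-u/\eps}\,du\ge\log\frac1\eps-1 .
\]
To leading order, this is twice the optimum.

The frame $M\psi=|\!\uparrow\uparrow\rangle$ has $K=\{\pm\one\}$ and $q=1$, so $Q=4$, while $Q_0=2$. For this frame, complete covariance doubles the cost.
\end{example}

\begin{example}[A particle on the line]
Let $\cg=\mathbb R$ translate two particles, and let $\ch_X$ be a finite-dimensional space of wave functions of their relative position. Place the first particle in a normalized wave packet $\phi$ with finite momentum variance:
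\[
(M\psi)(x_1,x_2)=\phi(x_1)\,\psi(x_2-x_1).
\]
Then $K$ is trivial, and the charge defect of the generator is $\langle\phi|P|\phi\rangle\one$. The cost is $\frac14\log\frac1\eps+O(1)$ if the packet has zero mean momentum, and $\frac12\log\frac1\eps+O(1)$ otherwise.
\end{example}

\section{Outlook and Conclusions}
\label{SecOut}

\textbf{Reconstruction.} The operational derivation of reduction maps and QRF transformations now covers all compact Lie groups, which is the setting in which instrument QRFs were defined. The catalyst can be finite-dimensional, and its approach to an ideal frame follows from the postulate.\\

\textbf{Cost.} The cost is governed by a single integer that can be read off from the stabilizer and the mean charges. Since Theorem~\ref{ThmCost} holds for channels, it also gives the pure-catalyst cost of dynamical processes in the resource theory of strong symmetry.\\

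\textbf{Open questions.} We have not decided whether the polylogarithmic factor in~\eqref{eq:D} can be removed, and we have not treated mixed catalysts. Corollary~\ref{CorChange} is optimal for a catalyst that must also reach each perspective from the neutral description. A catalyst that only performs one frame change may be cheaper. Finally, for non-compact groups we take a finite-dimensional space of physical states as given. Our results reconstruct the reduction maps on that space, but they do not derive the physical Hilbert space itself.

\appendix

\section{Proof of Lemma~\ref{LemNormal}}
\label{AppA}

The argument combines Uhlmann's theorem with a minimax theorem, as in Ref.~\cite{KSW}. Let $T$ have intertwining Kraus operators $A_j$. Then $\tilde V=\sum_jA_j\otimes|j\rangle_{E'}$ is an intertwining contraction if $E'$ is taken to be external. Let $\rho$ be the marginal of $\Psi$ on $X$. By Uhlmann's theorem, the fidelity in Definition~\ref{DefImpl} equals
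\[
\max_\Gamma\ \operatorname{Re}\Tr\big[\rho\,(W\otimes\tau)^\dagger\,\Gamma\tilde V(\one\otimes\tau)\big],
\]
where $\Gamma$ ranges over the contractions from $\ch_{E'}$ to $\ch_E$. The expression is affine and continuous in $\rho$ and in $\Gamma$. Both range over compact convex sets, if the contractions carry the weak operator topology. By the minimax theorem, one $\Gamma$ achieves the value $1-\eps$ for all $\rho$. Then $V=\Gamma\tilde V$ satisfies~\eqref{eq:normal}, and it is an intertwiner because $E$ and $E'$ are external.

Conversely, given $V$, the operation $T=\Tr_E(V\cdot V^\dagger)$ is completely covariant. The choice $\Gamma=\one$ shows that it has error at most $\eps$.

Let $B$ be either of the two differences in~\eqref{eq:two} at $g=e$. As $V$ is a contraction,
\[
B^\dagger B\le2\,\one-2\operatorname{Re}\big[(W\otimes\tau)^\dagger V(\one\otimes\tau)\big]\le2\eps\,\one .
\]
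For general $g$, multiply $B$ by the output representation of $g$ on the left and by ${U^X_g}^\dagger$ on the right, and use that $V$ is an intertwiner.\qed

\section{Proof of Lemma~\ref{LemGeo}}
\label{AppB}

(a) Let $L(\xi)=\frac d{dt}W_{\exp t\xi}|_{t=0}=-i(J^Y_\xi W-WJ^X_\xi)$. This is linear in $\xi$ and satisfies $W^\dagger L(\xi)=-i\mu(\xi)$. With $g_t=\exp t\xi$,
\[
W_{\exp\xi}-W=\int_0^1U^Y_{g_t}L(\xi)\,{U^X_{g_t}}^\dagger\,dt .
\]
It follows that $\ker L=\mathfrak k$, and in particular that $\mu$ vanishes on $\mathfrak k$. Furthermore,
\[
W^\dagger U^Y_{g_t}L(\xi)\,{U^X_{g_t}}^\dagger=U^X_{g_t}\,W_{g_t^{-1}}^\dagger L(\xi)\,{U^X_{g_t}}^\dagger=W^\dagger L(\xi)+O(|\xi|^2),
\]
because $W_{g_t^{-1}}=W+O(|\xi|)$ and $U^X_{g_t}=\one+O(|\xi|)$. Hence, for $\xi\in\mathfrak p_1\oplus\mathfrak p_2$,
\begin{equation}
\one-W^\dagger W_{\exp\xi}=i\mu(\xi_1)+O(|\xi|^2).
\label{eq:taylor}
\end{equation}
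This gives the upper bound on $\Delta$. Since $L$ is injective on $\mathfrak p_1\oplus\mathfrak p_2$, inequality~\eqref{eq:norm} gives $|\xi|^2\le c\,\Delta(\exp\xi)$ for small $\xi$. Since $\mu$ is injective on $\mathfrak p_1$, Eq.~\eqref{eq:taylor} then gives $|\xi_1|\le c\,\Delta(\exp\xi)$.

(b) The function $\Delta$ descends to a continuous function on $\cg/K$ that vanishes only at $eK$. On the compact image of $\cn'$, it is therefore bounded away from zero outside any neighbourhood of $eK$. The map $(\xi,k)\mapsto\exp(\xi)k$ is a diffeomorphism onto an open neighbourhood of $K$ for small $\xi\in\mathfrak p_1\oplus\mathfrak p_2$ and $k\in K$. In these coordinates, Haar measure has a continuous positive density. The set $\cn'$ contains a product neighbourhood of $(0,e)$, and only a relatively compact set of $k$ occurs in it.

By (a), for small $t$ the volume in question is thus comparable to the Lebesgue measure of $\{|\xi_1|+|\xi|^2\le t\}$. This is of order $t^q\,t^{(s-q)/2}=t^{Q/2}$. The remaining values of $t$ only affect the constants.

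(c) We have the identity
\[
\one-W_g^\dagger W_k=(\one-W_g^\dagger W_h)+(\one-W_h^\dagger W_k)+(W_g-W_h)^\dagger(W_h-W_k).
\]
Together with~\eqref{eq:norm}, it shows that $\sqrt{\Delta(g,k)}\le\sqrt{\Delta(g,h)}+\sqrt{\Delta(h,k)}$. Take a maximal set of points $g_j\in\cn$ with $\Delta(g_i,g_j)>t$ for $i\ne j$. The balls of radius $t$ around these points cover $\cn$. The sets $g_j\{g\in\cn\,|\,\Delta(g)\le t/4\}$ are disjoint and lie in the compact set $\cn\cn$. By (b), each has volume at least $c^{-1}t^{Q/2}$, which bounds their number.\qed

\end{document}
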